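\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Ratios of elliptic solutions with rough coefficients]{Ratios of elliptic solutions under zero set inclusion:\\ rough coefficients and explicit constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u,v$ solve
$$\div(A\nabla u)=\div(A\nabla v)=0$$
in a ball of $\R^n$, with $A$ uniformly elliptic and not necessarily symmetric, and let $v$ vanish wherever $u$ does. We estimate the normalized ratio $w=v/u$ explicitly in terms of the doubling constant $2^N$ of $u$. If $A$ is measurable, then $|w|\le N^{CN}$. For $n\ge3$ this is sharp up to the value of $C$, and $w$ can be discontinuous. If $A\in\mathrm{VMO}$, then $w\in C^{0,\alpha}$ for all $\alpha<1$. If $A\in C^{k-1,\alpha}$ with $k\ge1$, then $\|w\|_{C^{k,\alpha}}\le\exp(CN^{11})$. Without any doubling assumption, the same regularity holds near every point where $u$ vanishes to finite order, and it can fail at the other points. The main tool is a quantitative form of Murdoch's division lemma.
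\end{abstract}

\maketitle

\section{Introduction}

The \emph{boundary Harnack principle} says that two positive solutions of an elliptic equation which vanish on the same part of the boundary of a reasonable domain do so at the same rate \cite{Kem72,Dah77,Anc78,JerKen82,DesSav20}. When the boundary is smooth, De Silva and Savin \cite{DesSav15} showed that their quotient is as smooth as the boundary.

The same question can be asked across a nodal set. After work of Mangoubi \cite{Man14} in the plane, Logunov and Malinnikova \cite{LogMal15,LogMal16} proved that two harmonic functions with the same zeros have a real analytic ratio, with bounds depending on the common zero set. For variable coefficients, write $L_A=\div(A\nabla\,\cdot)$ and $Z(u)=\{u=0\}$, and consider weak solutions $u,v\in H^1(B_2)$ of
\begin{equation}\label{eq:pair}
L_Au=L_Av=0,\qquad Z(u)\subseteq Z(v),\qquad u\not\equiv0\qquad\text{in }B_2\subset\R^n,\quad n\ge2.
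\end{equation}
The matrix $A$ is real and measurable, need not be symmetric, and satisfies
\begin{equation}\label{eq:ell}
A(x)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A(x)\xi|\le\Lambda|\xi|\qquad\text{for a.e. }x\text{ and all }\xi\in\R^n.
\end{equation}
Solutions are continuous by the De Giorgi--Nash theorem. The complexity of the denominator is measured by an integer $N\ge2$ such that
\begin{equation}\label{eq:doub}
\int_{B_{2r}(x)}u^2\le2^N\int_{B_r(x)}u^2\qquad\text{for all }x\in B_{3/2},\ 0<r\le1/4.
\end{equation}
We write $w=v/u$ and $\cN=\|v\|_{L^2(B_2)}/\|u\|_{L^2(B_1)}$.

For symmetric Lipschitz $A$, condition \eqref{eq:doub} holds with some $N$ by \cite{GarLin86}. In this class, Lin and Lin \cite{LinLin22} proved that $w$ is H\"older continuous with a small exponent. Terracini, Tortone and Vita \cite{TerTorVit26a,TerTorVit26b} obtained a priori $C^{0,\alpha}$ bounds in all dimensions and $C^{1,\alpha}$ bounds in the plane; see \cite{Fio26} for nodal sets with a product structure. The strongest results are those of Vita \cite{Vit26}. In every dimension, for symmetric $A$, he proved that $w\in C^{1,\alpha}$ if $A$ is Lipschitz, and that $w\in C^{k,\alpha}$ if $A\in C^{k-1,\alpha}$ and $k\ge2$. His constants come from a compactness argument, which does not show how they depend on $N$. Below the Lipschitz class, the only result we know is the local boundedness of $w$, obtained in \cite{LinLin22} for measurable $A$ under a doubling condition, with an unspecified constant.

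Here we treat coefficients from the measurable to the smooth ones, with explicit constants. We begin with the size of the ratio.

\begin{Theorem}\label{thm:bounded}
Assume \eqref{eq:pair}, \eqref{eq:ell} and \eqref{eq:doub}. There is $C=C(n,\lambda,\Lambda)$ such that
$$|v|\le N^{CN}\,\cN\,|u|\qquad\text{in }B_{5/4}.$$
\end{Theorem}

For a ball $E$, let $[A]_E$ be the supremum of $\fint_B|A-\fint_BA|$ over all balls $B\subseteq E$. Our main result is the following.

\begin{Theorem}\label{thm:schauder}
Assume \eqref{eq:pair}, \eqref{eq:ell} and \eqref{eq:doub}, and let $0<\alpha<1$. In each of the following cases $w$ has a unique continuous extension to $B_1$.
\begin{itemize}
\item[$i)$] There is $C=C(n,\lambda,\Lambda,\alpha)$ such that, if $0<r_0\le1/4$ and $[A]_{B_{r_0}(x)}\le\exp(-CN^{10})$ for all $x\in B_1$, then
$$\|w\|_{C^{0,\alpha}(B_1)}\le r_0^{-\alpha}\exp(CN^{11})\,\cN.$$
\item[$ii)$] If $k\ge1$ and $\|A\|_{C^{k-1,\alpha}(B_2)}\le L$, then, with $C=C(n,\lambda,\Lambda,L,k,\alpha)$,
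$$\|w\|_{C^{k,\alpha}(B_1)}\le\exp(CN^{11})\,\cN.$$
\end{itemize}
\end{Theorem}

This contains the three main theorems of \cite{Vit26} and makes their constants quasi-polynomial in the doubling constant. It also weakens the Lipschitz hypothesis to $A\in\mathrm{VMO}$ for the $C^{0,\alpha}$ estimate, and to $A\in C^{0,\alpha}$ for the $C^{1,\alpha}$ estimate. These are the hypotheses of the classical theory, which is the case $u\equiv1$.

For such coefficients \eqref{eq:doub} is no longer automatic. Regularity does not require it, however. We say that $u$ has \emph{finite order} at $x$ if $\limsup_{r\to0}r^{-M}\sup_{B_r(x)}|u|>0$ for some $M$.

\begin{Theorem}\label{thm:local}
Assume only \eqref{eq:pair} and \eqref{eq:ell}, and let $A\in\mathrm{VMO}$. The set $\Omega$ of points where $u$ has finite order is open, and $w$ extends uniquely to a function in $C^{0,\alpha}_\loc(\Omega)$ for all $\alpha<1$. If $k\ge1$, $A\in C^{k-1}$ and $D^{k-1}A$ is Dini continuous, then $w\in C^k(\Omega)$. If $A\in C^{k-1,\alpha}$ with $0<\alpha<1$, then $w\in C^{k,\alpha}_\loc(\Omega)$.
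\end{Theorem}

One might hope for more: a H\"older estimate for measurable coefficients, a constant polynomial in $2^N$ in Theorem \ref{thm:bounded}, or regularity at points of infinite order. All three fail.

\begin{Theorem}\label{thm:examples}
Let $n\ge3$. In each of the following cases there are a symmetric matrix $A$ and functions $u,v$ satisfying \eqref{eq:pair} and \eqref{eq:ell}, with $Z(u)=Z(v)$.
\begin{itemize}
\item[$i)$] Given $\delta\in(0,1/2]$, one has $|A-\mathbb I|\le\delta$, condition \eqref{eq:doub} holds with $N=N(n,\delta)$, and $w$ equals $1$ on one side of a hyperplane through the origin and $2$ on the other.
\item[$ii)$] Given $N\ge N_0(n)$, condition \eqref{eq:doub} holds, $\lambda,\Lambda$ are absolute constants, and $\sup_{B_1\setminus Z(u)}|w|\ge N^{cN}\cN$ with $c=c(n)>0$.
\item[$iii)$] One has $A\in C^{0,\alpha}$ for every $\alpha<1$, and $w$ has no limit at the origin.
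\end{itemize}
\end{Theorem}

By $i)$, the smallness required in Theorem \ref{thm:schauder} $i)$ has to depend on $N$. Such a jump is impossible in the plane, see Remark \ref{rem:plane}. Lin and Lin \cite{LinLin22} had noted that the comparison of frequencies behind their H\"older estimate breaks down for measurable coefficients. Point $iii)$ is a quick consequence of Mandache's example \cite{Man98}.

We do not claim that the exponent $11$ is optimal. The harmonic functions $e^{\pm Mx_1}\sin(Mx_2)$ show that the constant in Theorem \ref{thm:schauder} is at least $e^{cN}$, and we leave open whether $e^{CN}$ suffices for smooth coefficients.

\subsection{Strategy of the argument}
Theorem \ref{thm:bounded} follows from a De Giorgi iteration for the subsolutions $(|v|-t|u|)_+$, which are supported where $u$ is small. The use of a growth lemma on thin sets is close in spirit to \cite{DesSav20}.

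For Theorem \ref{thm:schauder} we follow \cite{DesSav15,Vit26} in approximating $v$ by $\pi u$, with $\pi$ a polynomial. From \cite{Vit26} we also take the idea of comparing $v-\pi u$ with a polyharmonic function. The blow-up argument of \cite{Vit26} ends with Murdoch's lemma \cite{Mur64}, by which a harmonic polynomial divides every polynomial vanishing on its real zeros; see also \cite{BreCho54}. We replace the blow-up by a direct iteration, based on a stable version of that lemma. Write $\|P\|=\sup_{B_1}|P|$.

\begin{Theorem}[Quantitative division]\label{thm:division}
Let $A_0$ be a constant matrix satisfying \eqref{eq:ell}, and let $M\ge2$. Let $P,Q$ be real polynomials of degree at most $M$, with $Q\not\equiv0$ homogeneous and $L_{A_0}Q=0$. There is a real polynomial $R$, which is zero or has degree at most $\deg P-\deg Q$, such that
$$\|P-QR\|\le\exp(CM^8)\sup_{Z(Q)\cap B_{1/2}}|P|,\qquad C=C(n,\lambda,\Lambda).$$
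\end{Theorem}

If this failed, $P$ and $Q$ would have an approximate common factor of degree less than $\deg Q$ which nearly vanishes on $Z(Q)$. This is impossible, since $Q$ is a ground state in each of its nodal domains on the sphere. We find the factor from a gap in singular values, a device familiar from the numerical computation of greatest common divisors \cite{CGTW95}.

Theorem \ref{thm:division} improves the approximation at each scale where $u$ is close to a homogeneous polynomial. Along a suitable geometric sequence of radii, all but $3N+1$ scales are of this kind. This is a version of the almost monotonicity of the doubling index \cite{LinShe18,HuaJia23,JiaWan26}, and it needs a doubling bound at a single scale only. The latter fact gives Theorem \ref{thm:local}.

The examples in Theorem \ref{thm:examples} switch between Fourier modes of increasing frequency, as in \cite{Pli63,Mil74,Man98,FilKry23,KLP25}. We arrange the modes so that the solution and its flux vanish on a plane at a polynomial rate, which is compatible with doubling.

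\subsection{Structure of the paper}
Sections \ref{sec:bounded} and \ref{sec:division} prove Theorems \ref{thm:bounded} and \ref{thm:division}. Section \ref{sec:schauder} proves Theorems \ref{thm:schauder} and \ref{thm:local}, for all orders at once. Section \ref{sec:examples} contains the examples. Appendix \ref{app} records the polynomial inequalities (P1)--(P3) and the approximation lemma that we use.

\medskip
{\bf Notation.} We write $\mathbb N=\{0,1,\dots\}$, $\cP_k$ for the real polynomials of degree at most $k$, and $h(x,r)=\sup_{B_r(x)}|u|$. The constants $c,C>0$ may vary between occurrences. They depend only on $n,\lambda,\Lambda$ and on the parameters fixed in each section, never on $N$ or $M$. For local boundedness, H\"older continuity and the weak Harnack inequality we refer to \cite[Chapter 8]{GilTru01}.

\section{$L^\infty$ estimates under measurable coefficients}\label{sec:bounded}

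\subsection{Consequences of doubling}

\begin{Lemma}\label{lem:doub}
Assume \eqref{eq:pair}, \eqref{eq:ell}, \eqref{eq:doub} and $\|u\|_{L^2(B_1)}=1$. There is an integer $C_0=C_0(n,\lambda,\Lambda)$ such that, for $x\in B_{3/2}$ and $0<r\le1/4$:
\begin{itemize}
\item[$i)$] $h(x,r)\le2^{C_0N}h(x,r/2)$;
\item[$ii)$] $B_r(x)$ contains a ball of radius $cr/N$ on which $|u|\ge r^{C_0N}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Local boundedness and \eqref{eq:doub} give
$$h(x,r)^2\le Cr^{-n}\int_{B_{2r}(x)}u^2\le C4^Nr^{-n}\int_{B_{r/2}(x)}u^2,$$
which proves $i)$.

Some ball of radius $1/4$ centered in $B_1$ carries a fixed fraction of $\int_{B_1}u^2$. Moving its center to $x$ in ten steps of length at most $1/4$, we obtain $\int_{B_{1/4}(x)}u^2\ge c2^{-10N}$ from \eqref{eq:doub}. Halving the radius repeatedly then gives $h(x,r/2)\ge r^{CN}$.

Let $s_j=r/2+jr/(2N)$ for $0\le j\le N$. By $i)$, there is $j<N$ with $h(x,s_{j+1})\le Ch(x,s_j)$. Pick $y\in\overline{B_{s_j}(x)}$ with $|u(y)|=h(x,s_j)$. Then $|u|\le C|u(y)|$ in $B_{r/(2N)}(y)$. The H\"older estimate gives $|u|\ge|u(y)|/2$ in $B_{cr/N}(y)$, and $ii)$ follows.
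\end{proof}

\subsection{Proof of Theorem \ref{thm:bounded}}
By \eqref{eq:doub}, $u$ cannot vanish identically in $B_1$. We normalize $\|u\|_{L^2(B_1)}=1$ and assume $v\not\equiv0$.

\medskip
{\bf Step 1: a growth lemma.} For $t\ge0$ let $f=(|v|-t|u|)_+$. Where $f>0$ we have $v\ne0$, hence $u\ne0$. Thus $L_Af=0$ in the open set $\{f>0\}$. It follows that $(f-\eps)_+$ is a subsolution near every point of $B_2$ for each $\eps>0$, and so is $f$.

Suppose that $B_{4r}(x)\subset B_{3/2}$ and that $f$ vanishes on a ball of radius $cr/N$ inside $B_r(x)$. The weak Harnack inequality for $\sup_{B_{4r}(x)}f-f$ gives
\begin{equation}\label{eq:growth}
f(x)\le(1-\kappa)\sup_{B_{4r}(x)}f,\qquad\kappa=c'N^{-n}.
\end{equation}

{\bf Step 2: the iteration.} For $T,r_0>0$ to be chosen, let
$$t_j=(1-2^{-j})T,\qquad \rho_j=\tfrac54+2^{-j-3},\qquad r_j=4^{-j}r_0,$$
and set $f_j=(|v|-t_j|u|)_+$ and $M_j=\sup_{B_{\rho_j}}f_j$. We claim that
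\begin{equation}\label{eq:induction}
M_j\le2^{-j-1}T\,r_j^{C_0N}.
\end{equation}
For $j=0$ this holds with $T=Cr_0^{-C_0N}\|v\|_{L^2(B_2)}$, by local boundedness.

Assume \eqref{eq:induction} for some $j$. Since $t_{j+1}-t_j=2^{-j-1}T$, the function $f_{j+1}$ vanishes at all points of $B_{\rho_j}$ where $|u|\ge r_j^{C_0N}$. By Lemma \ref{lem:doub} $ii)$, inequality \eqref{eq:growth} applies to $f_{j+1}$ in every ball $B_{4r_j}(x)\subset B_{\rho_j}$. We can use it $\lfloor2^{j-6}/r_0\rfloor$ times in passing from $B_{\rho_j}$ to $B_{\rho_{j+1}}$. If $r_0$ is a small enough multiple of $N^{-n-1}$, this yields
$$M_{j+1}\le(1-\kappa)^{\lfloor2^{j-6}/r_0\rfloor}M_j\le\tfrac12\,4^{-C_0N}M_j,$$
which is \eqref{eq:induction} for $j+1$. Letting $j\to\infty$, we get $|v|\le T|u|$ in $B_{5/4}$, with $T\le N^{CN}\cN$. \qed

\begin{remark}\label{rem:plane}
If $n=2$, the hypotheses of Theorem \ref{thm:bounded} also give $w\in C^{0,\alpha}(B_1)$ for some $\alpha=\alpha(\lambda,\Lambda,N)$. In this remark constants may depend on $N$.

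Rescale a ball $B_{4r}(x)$, with $x\in B_1$ and $r\le1/16$, to $B_4$. If $w$ is not constant there, replace $v$ by a combination of $u$ and $v$ so that $w$ has infimum $0$ and supremum $1$. Exchanging $v$ with $u-v$ if necessary, we have $\sup_{B_1}|v|\ge\frac12\sup_{B_1}|u|$. Hence $\sup_{B_4}|v|\le C\sup_{B_1}|v|$.

In the plane $v=H\circ\chi$, where $H$ is harmonic and $\chi$ is a quasiconformal self-map of $B_4$ fixing $0$, with distortion bounded in terms of $\lambda,\Lambda$; see \cite{AIM09,Ale10}. Since $\chi$ is quasisymmetric, the doubling inequality for $H$ shows that $v$ satisfies \eqref{eq:doub} with a controlled constant. As $uv\ge0$, the strong maximum principle now gives $Z(v)=Z(u)$ in $B_2$. Theorem \ref{thm:bounded} for $u/v$ yields $w\ge c$ in $B_1$. So the oscillation of $w$ decays geometrically.
\end{remark}

\section{The quantitative division lemma}\label{sec:division}

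\subsection{Approximate division over the complex numbers}

\begin{Lemma}\label{lem:complex}
Let $J\ge1$ and $0<\delta\le1$. Let $F,G$ be real homogeneous polynomials of degrees $a\le b\le J$, with $\|F\|=1$. Suppose that $|G|\le|F|+\delta$ on the closed unit ball of $\mathbb C^n$. Then there is a real homogeneous polynomial $R$ of degree $b-a$, possibly zero, with $\|G-FR\|\le e^{CJ^2}\delta^{1/J}$.
\end{Lemma}

\begin{proof}
We may assume $a\ge1$. After a rotation and a change of sign, $F$ is monic in the last variable $t$. Division in $t$ gives $G=FR+H$ with $\deg_tH<a$. Fix the other variables in the real unit ball. By (P1), the roots of $F$ lie in a disc $|t|\le\varrho$, with $\varrho=C^J$.

Let $\Gamma$ be the boundary of the union of the discs of radius $\delta^{1/J}$ about these roots. Its length is at most $2\pi J\delta^{1/J}$, and $|F|\ge\delta$ on it. By homogeneity, $|G|\le(\varrho+2)^J(|F|+\delta)$ on $\Gamma$, so $|G/F|\le e^{CJ^2}$ there. For $|t|=\varrho+2$ the residue theorem gives
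$$H(t)=\frac{F(t)}{2\pi i}\int_\Gamma\frac{G(\zeta)}{F(\zeta)}\,\frac{d\zeta}{t-\zeta}.$$
Thus $|H|\le e^{CJ^2}\delta^{1/J}$ on this circle, and hence inside it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:division}}
In this proof $K$ denotes quantities of the form $e^{CM^2}$. Let $m=\deg Q$. The case $m=0$ is trivial, so let $m\ge1$.

\medskip
{\bf Step 1: reductions.} The set $Z(Q)$ is a union of lines through $0$. We apply (P1) and (P2) in $\R^n$ and on each of these lines. At the cost of factors $C^M$, we may then assume that $A_0=\mathbb I$, replace $B_{1/2}$ by $B_1$, and treat each homogeneous part of $P$ separately. So let $P$ be homogeneous of degree $d\le M$.

After a rotation and a normalization, $Q(e_n)=\|Q\|=1$. Write $x=(y,s)\in\R^{n-1}\times\R$, so that $Q$ is monic in $s$. We replace $P$ by its remainder on division by $Q$ in the variable $s$. If the remainder is zero we are done. Otherwise we may assume that $\deg_sP<m$ and $\|P\|=1$, and it suffices to derive a contradiction from
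\begin{equation}\label{eq:small}
\sup_{Z(Q)\cap B_1}|P|\le\vartheta^{2M},\qquad\vartheta=\exp(-C_2M^7),
\end{equation}
where $C_2$ is a large constant.

\medskip
{\bf Step 2: a gap in the singular values.} For $y\in\mathbb C^{n-1}$, let $S(y)$ and $T(y)$ be the matrices of multiplication by $s$ and by $P(y,s)$ on $\mathbb C[s]/(Q(y,s))$, in the basis $1,s,\dots,s^{m-1}$. Thus $T=P(y,S)$ and $\det(s\mathbb I-S)=Q(y,s)$. The $(i,j)$ entries of $S$ and $T$ are real homogeneous polynomials in $y$, of degrees $1+j-i$ and $d+j-i$.

Let $\wedge^j$ denote the $j$th exterior power, and put
$$a_j=\max_{y\in\mathbb C^{n-1},\ |y|\le1}\|\wedge^jT(y)\|,\qquad\text{so that }a_0=1,\quad a_{m+1}=0.$$
Here matrices carry the operator norm. The first column of $T$ lists the coefficients of $P$ as a polynomial in $s$. Hence $a_1\ge m^{-1/2}>\vartheta$.

For $0\le i\le m$, let $\ell_i$ be the least $j$ maximizing $a_j\vartheta^{-(2i+1)j}$. Then $1\le\ell_0\le\dots\le\ell_m\le m$, so $\ell_i=\ell_{i+1}=:\ell$ for some $i<m$. This gives $a_{\ell+1}\le\vartheta^{2i+3}a_\ell$ and $a_{\ell-j}\le\vartheta^{-(2i+1)j}a_\ell$. Therefore
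\begin{equation}\label{eq:gap}
a_{\ell-1}a_{\ell+1}\le\vartheta^2a_\ell^2,\qquad a_{\ell-j}\le\vartheta^{-(2M-1)j}a_\ell\quad(1\le j\le\ell).
\end{equation}

{\bf Step 3: an approximate common factor.} Define
$$X(y)=a_\ell^{-1}\wedge^\ell T(y),\qquad Y(y,s)=Q(y,s)\wedge^\ell\big((s\mathbb I-S(y))^{-1}\big).$$
By Jacobi's formula, the entries of $Y$ are, up to sign, minors of $s\mathbb I-S$. So they are polynomials, and $\|Y\|\le K$ on the complex unit ball. The matrices $X$ and $Y$ commute, because $T$ and $S$ do. Moreover $Y=s^{m-\ell}\mathbb I$ plus terms of lower degree in $s$.

Choose an entry $\Phi(y)$ of $X$ whose modulus reaches $2^{-m}$ on the complex unit ball. Let $\Psi(y,s)$ be the entry of $YX$ in the same position. Both are real and homogeneous, with
$$\deg\Phi\le\ell d+\ell(m-\ell)\le2M^2,\qquad\deg\Psi=\deg\Phi+m-\ell\le3M^2.$$
The coefficient of $s^{m-\ell}$ in $\Psi$ is $\Phi$, and $1/K\le\|\Phi\|\le1$ by (P1).

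Let $(y,s)$ be in the complex unit ball. The two largest singular values $\sigma_1\ge\sigma_2$ of $X$ satisfy
$$\sigma_1\sigma_2=a_\ell^{-2}\,\|\wedge^{\ell-1}T\|\,\|\wedge^{\ell+1}T\|\le\vartheta^2,$$
where $\sigma_2=0$ if $\ell=m$. Hence $X=\sigma_1\xi\zeta^*+E$ for some unit vectors $\xi,\zeta$, with $E\zeta=0$ and $\|E\|\le\vartheta$. Put $\gamma=\zeta^*Y\zeta$. The identity $YX\zeta=XY\zeta$ reads $\sigma_1(Y-\gamma)\xi=EY\zeta$. It follows that $\|YX-\gamma X\|\le3\vartheta\|Y\|$, and so
$$|\Psi|\le K(|\Phi|+3\vartheta)\qquad\text{on the complex unit ball.}$$
Lemma \ref{lem:complex}, with $J=3M^2$, provides a real homogeneous $R$ of degree $m-\ell$ such that
\begin{equation}\label{eq:factor}
\|\Psi-\Phi R\|\le\eps_1:=e^{CM^4}\vartheta^{1/(3M^2)}.
\end{equation}
The coefficient of $s^{m-\ell}$ in $\Psi-\Phi R$ is $(1-R(e_n))\Phi$. Thus $|1-R(e_n)|\le K\eps_1$, and $\|R\|\ge1/2$.

\medskip
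{\bf Step 4: the factor is small on $Z(Q)$.} Let $(y,s)\in Z(Q)\cap B_1$ and $z=P(y,s)$. We have $T-z\mathbb I=(s\mathbb I-S)T'$ for some matrix $T'$. Hence
$$Y\wedge^\ell(T-z\mathbb I)=Q(y,s)\wedge^\ell T'=0.$$
Expanding the minors of $T-z\mathbb I$ in powers of $z$, and using \eqref{eq:small} and \eqref{eq:gap}, we find
$$\|\wedge^\ell(T-z\mathbb I)-\wedge^\ell T\|\le C^M\sum_{j=1}^\ell|z|^ja_{\ell-j}\le K\vartheta a_\ell.$$
Therefore $|\Psi(y,s)|\le K\vartheta$. With \eqref{eq:factor}, this gives
\begin{equation}\label{eq:product}
|\Phi R|\le2\eps_1\qquad\text{on }Z(Q)\cap B_1.
\end{equation}

We now remove the factor $\Phi$. Let $\rho=e^{-C_1M}$, with $C_1$ large, and let $x=(y,s)\in Z(Q)$ with $|x|=1/2$. Since $Q(y,\cdot)$ is monic, there is $s_1$ with $|s_1-s|\le\rho$ and $|Q(y,s_1)|\ge(\rho/2)^m$. By (P1), $Q(y',s_1)$ keeps its sign for $|y'-y|\le\rho_1:=(c\rho)^M$. By (P3) and (P1), $B_{\rho_1}(x)$ contains a ball of radius $\rho_2:=(c\rho_1)^M$ on which $Q$ has the opposite sign. By (P2), the projection of this ball to $\R^{n-1}$ contains a point $y'$ with
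$$|\Phi(y')|\ge(c\rho_2)^{2M^2}\|\Phi\|\ge\exp(-C_1'M^5),$$
where $C_1'$ depends on $C_1$. On the vertical line over $y'$ there is a zero $x'$ of $Q$ with $|x'-x|\le2\rho$.

If $C_2$ is large in terms of $C_1$, then \eqref{eq:product} gives $|R(x')|\le\rho$. Using (P1), $\|R\|\ge1/2$ and homogeneity, we conclude that
$$|R|<\delta:=C^M\rho\|R\|\qquad\text{on }Z(Q)\cap\partial B_1,$$
with $C$ independent of $C_1$.

\medskip
{\bf Step 5: contradiction by the ground state inequality.} Integrals, norms and gradients are now taken on $\partial B_1$. Let $\mu_j=j(j+n-2)$ and $\varphi=(|R|-\delta)_+$. The function $\varphi$ vanishes near $Z(Q)$, and $Q$ is a spherical harmonic of degree $m$. Hence
$$\int|\nabla\varphi|^2-\mu_m\int\varphi^2=\int Q^2\,|\nabla(\varphi/Q)|^2\ge0.$$
On the other hand, $R$ is a sum of spherical harmonics of degree at most $m-1$. So
$$\mu_m\int\varphi^2\le\int|\nabla R|^2\le\mu_{m-1}\int R^2.$$
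Since $\|\varphi\|_{L^2}\ge\|R\|_{L^2}-C\delta$ and $\mu_{m-1}/\mu_m\le1-1/M$, we obtain $\|R\|_{L^2}\le CM\delta$. By (P1), $\|R\|\le C^M\rho\|R\|$. This is absurd when $C_1$ is large. \qed

\section{$C^{k,\alpha}$ estimates for all $k\ge0$}\label{sec:schauder}

Fix $k\in\mathbb N$ and $\beta\in(0,1)$, and assume \eqref{eq:pair} and \eqref{eq:ell}. We do not assume \eqref{eq:doub} for now, and $N\ge2$ is an integer parameter. For a large constant $C_*$, put
$$\theta=\exp(-C_*N^9),\qquad\delta_*=\theta^{4n(4N+k+3)}.$$
The letters $\tau$ and $K$ denote quantities of the form $C^N\theta^{1/2}$ and $\exp(CN^8)$, with $C$ independent of $C_*$. The letter $\Theta$ denotes quantities of the form $\exp(CN^{11})$, where $C$ may depend on $C_*$. In particular $\theta^{-CN^2}\le\Theta$.

Consider a ball $B_{r_0}(x_0)\Subset B_2$ with $r_0\le1$. Set $r_i=\theta^ir_0$ and $h_i=h(x_0,r_i)$. We assume
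\begin{equation}\label{eq:start}
h_1\ge\theta^{N+1/2}h_0>0,\qquad[A]_{B_{r_0}(x_0)}\le\delta_*.
\end{equation}
By \emph{rescaling at step $i$} we mean translating and dilating the variable, and dividing $u$ and $v$ by $h_i$, so that $x_0=0$ and $r_i=h_i=1$.

\subsection{Pinched scales}
Let $m_i$ be the least $m\in\mathbb N$ such that $h_{i+1}\ge\theta^{m+1/2}h_i$. We call an index $i\ge1$ \emph{pinched} if $m_{i-1}=m_i=m_{i+1}=m_{i+2}$.

\begin{Lemma}\label{lem:pinched}
We have $N\ge m_0\ge m_1\ge\cdots$, so at most $3N+1$ indices are not pinched. Let $i$ be pinched, put $m=m_i$, and rescale at step $i$. There are a constant matrix $A_0$ satisfying \eqref{eq:ell} and a function $U=\sum_jU_j$ in $B_1$, with $U_j$ an $L_{A_0}$-harmonic homogeneous polynomial of degree $j$, such that
\begin{equation}\label{eq:pinched}
\sup_{B_1}|u-U|\le\theta^{3N+k+1},\qquad\sum_{j\ne m}\|U_j\|\le\tau,\qquad\sup_{B_\theta}|u-U_m|\le\tau\theta^m.
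\end{equation}
In particular $\big|\|U_m\|-1\big|\le\tau$ and $h_{i+1}\ge\theta^mh_i/2$.
\end{Lemma}

\begin{proof}
By \eqref{eq:start}, $m_0\le N$. Let $i\ge1$, suppose that $m:=m_{i-1}\le N$, and rescale at step $i$. Then $|u|\le\theta^{-m-1/2}$ in $B_{1/\theta}$. Lemma \ref{lem:approx} $i)$, applied in this ball, gives an $L_{A_0}$-harmonic function $U$ in $B_{1/(2\theta)}$ with
$$|u-U|\le C\delta_*^{1/(4n)}\theta^{-N-1}\le\theta^{3N+k+1}.$$
By \eqref{eq:analytic}, its homogeneous parts satisfy $\|U_j\|\le C^{j+1}\theta^{j-m-1/2}$. Hence
$$\sum_{j>m}\sup_{B_\rho}|U_j|\le\tau\rho^{m+1}\qquad\text{for }\rho\le1.$$
The polynomial $P=\sum_{j\le m}U_j$ therefore has $\|P\|\ge1/2$. By (P2),
$$h_{i+1}\ge\tfrac12(c\theta)^m-\tau\theta^{m+1}-\theta^{3N+k+1}\ge\theta^{m+1/2}.$$
Thus $m_i\le m_{i-1}$. The sequence drops at most $N$ times, and each drop prevents at most three indices from being pinched.

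Now let $i$ be pinched. If $m\ge1$, the minimality of $m_i,m_{i+1},m_{i+2}$ gives $h_{i+3}<\theta^{3m-3/2}$. Hence $|P|\le2\theta^{3m-3/2}$ in $B_{\theta^3}$. By (P1), for $j<m$,
$$\|U_j\|\le C^N\theta^{3(m-j)-3/2}\le\tau\theta^{m-j}.$$
Together with the bounds for $j>m$, this proves \eqref{eq:pinched}. The last two assertions follow from \eqref{eq:pinched}.
\end{proof}

\subsection{Improvement of the polynomial fit}

\begin{Lemma}\label{lem:improve}
Let $i$ be pinched, put $m=m_i$, and rescale at step $i$. Let $F$ be a function on $B_{1/2}$ vanishing on $Z(u)$. Suppose that $|F-G|\le\eps$ and $|G|\le E$ in $B_{1/2}$, where $L_{A_1}^{k^2+1}G=0$ for a constant matrix $A_1$ satisfying \eqref{eq:ell}. Then there is $\pi\in\cP_k$ with
$$\sup_{B_\theta}|F-\pi u|\le K(\theta^{m+k+1}E+\eps).$$
\end{Lemma}

\begin{proof}
Let $U$ be as in Lemma \ref{lem:pinched}, and let $Q=U_m$.

\medskip
{\bf Step 1: choice of $\pi$.} Give $\cP_{m+k}$ the inner product for which the monomials are orthonormal. Let $\Pi$ be the orthogonal projection onto $Q\cP_k$. Since $Q$ is homogeneous, $\Pi$ commutes with dilations. Let $\mathcal T$ denote the Taylor polynomial of degree $m+k$ at $0$.

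By (P1), $|Q|\ge1/4$ on a ball of radius $C^{-N}$ in $B_1$. Hence $\|\pi Q\|\ge C^{-N}\|\pi\|$ for $\pi\in\cP_k$, by (P2). By \eqref{eq:pinched}, also $\|\Pi\mathcal T(\pi U)-\pi Q\|\le\tau\|\pi\|$. So $\pi\mapsto\Pi\mathcal T(\pi U)$ is a bijection from $\cP_k$ to $Q\cP_k$, whose inverse has norm at most $C^N$. Using \eqref{eq:analytic} for $G$, we find $\pi\in\cP_k$ with
$$\|\pi\|\le C^NE,\qquad\Pi\mathcal T(G-\pi U)=0.$$
Put $P(x)=[\mathcal T(G-\pi U)](\theta x)$, so that $\Pi P=0$. We bound the tail of the Taylor series by \eqref{eq:analytic} and \eqref{eq:pinched}, and replace $G,U$ by $F,u$. This gives
\begin{equation}\label{eq:taylor}
\sup_{x\in B_1}|(F-\pi u)(\theta x)-P(x)|\le\eps':=C^N\theta^{m+k+1}E+\eps.
\end{equation}

{\bf Step 2: division.} If $m=0$, then $\Pi$ is the identity, so $P=0$ and we are done. Let $m\ge1$. We have $|\theta^{-m}u(\theta\,\cdot)-Q|\le\tau$ in $B_1$. By (P3), $u(\theta\,\cdot)$ changes sign within distance $\rho=C\theta^{1/(2N)}$ of every point of $Z(Q)\cap B_{1/2}$. At the zeros of $u(\theta\,\cdot)$ we have $|P|\le\eps'$, by \eqref{eq:taylor}. Hence (P1) gives
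$$\sup_{Z(Q)\cap B_{1/2}}|P|\le\eps'+C^N\rho\|P\|.$$
Since $\Pi P=0$, Theorem \ref{thm:division} with $M=N+k$ yields
$$\|P\|\le C^N\inf_{R\in\cP_k}\|P-QR\|\le K\eps'+K\rho\|P\|.$$
For $C_*$ large we have $K\rho\le1/2$. Thus $\|P\|\le K\eps'$, and \eqref{eq:taylor} concludes the proof.
\end{proof}

\subsection{Decay of the excess}
Define the excess
$$\cE_i=\frac1{h_i}\min_{\pi\in\cP_k}\sup_{B_{r_i}(x_0)}|v-\pi u|,$$
and let $\pi_i$ be a minimizer. Lemma \ref{lem:pinched} gives
\begin{equation}\label{eq:trivial}
h_{i+1}\ge\theta^{N+1}h_i,\qquad\cE_{i+1}\le\theta^{-N-1}\cE_i\qquad\text{for all }i.
\end{equation}
By the first inequality and the H\"older estimate, $|u|\ge\theta^{N+1}h_i/2$ on a ball of radius $\theta^{CN}r_i$ inside $B_{r_i}(x_0)$. So (P1) and (P2) imply
\begin{equation}\label{eq:norms}
\sum_{|\nu|\le k}r_i^{|\nu|}|D^\nu\pi(x_0)|\le\frac{\Theta}{h_i}\sup_{B_{r_i}(x_0)}|\pi u|\qquad\text{for }\pi\in\cP_k.
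\end{equation}
Applied to $\pi_{i+1}-\pi_i$ at step $i+1$, this gives
\begin{equation}\label{eq:increment}
\sum_{|\nu|\le k}r_i^{|\nu|}|D^\nu(\pi_{i+1}-\pi_i)(x_0)|\le\Theta\,\cE_i.
\end{equation}

If $k=0$, we set $\omega_i=0$. If $k\ge1$, we assume that $A\in C^{k-1}$. We let $A^*$ be its Taylor polynomial of degree $k-1$ at $x_0$, and take numbers $\omega_i$ such that
\begin{equation}\label{eq:omega}
\sup_{B_{r_i}(x_0)}|A-A^*|+\sup_{B_{r_i}(x_0)}|A^*-A(x_0)|^k\le r_i^{k-1}\omega_i.
\end{equation}
In both cases put
$$\sigma_i=\theta^{\beta i}+\sum_{j<i}\theta^{\beta(i-j)}\omega_j.$$

\begin{Proposition}\label{prop:decay}
There is a constant $C^*$ with the following property. Assume \eqref{eq:start} and
\begin{equation}\label{eq:dini}
\sum_i\omega_i\le\exp(-C^*N^{11}),
\end{equation}
and let $W\ge r_0^{-k}h_0^{-1}\sup_{B_{r_0}(x_0)}|v|$. Then $|D^\nu\pi_0(x_0)|\le\Theta W$ for $|\nu|\le k$, and
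$$\cE_i\le\Theta W\sigma_i\,r_i^k\qquad\text{for all }i.$$
\end{Proposition}

\begin{proof}
Let $e_i=\cE_i/r_i^k$ and $p_i=\sum_{1\le|\nu|\le k}|D^\nu\pi_i(x_0)|$. Comparison with $\pi=0$ gives $e_0\le W$. The bound on $\pi_0$ then follows from \eqref{eq:norms}.

\medskip
{\bf Step 1: pinched indices.} Let $i$ be pinched. We rescale at step $i$, but keep writing $r_i$ and $p_i$ for the original quantities. Let $F$ be the rescaling of $v-\pi_iu$. It vanishes on $Z(u)$, and $|F|\le\cE_i$ in $B_1$.

If $k=0$, then $F$ is a solution. Lemma \ref{lem:approx} $i)$ provides $G$ as in Lemma \ref{lem:improve}, with $\eps=\theta^{N+1}\cE_i$.

If $k\ge1$, let $\tilde\pi$ be the rescaling of $\pi_i-\pi_i(x_0)$, so that $\|\tilde\pi\|\le r_ip_i$. Then $f=F+\tilde\pi u$ is a solution, with $|f|\le\cE_i+r_ip_i$. Let $H_f$ and $H_u$ be the approximations of $f$ and $u$ from Lemma \ref{lem:approx} $ii)$. The function $G=H_f-\tilde\pi H_u$ is admissible in Lemma \ref{lem:improve}, with
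$$\eps=Cr_i^{k-1}\omega_i(\cE_i+r_ip_i)\le\theta^{N+k+1}\cE_i+Cr_i^k\omega_ip_i.$$

In both cases we apply Lemma \ref{lem:improve} with $E=\cE_i+\eps$, and use $h_{i+1}\ge\theta^{m_i}h_i/2$. We get
$$\cE_{i+1}\le K\theta^{k+1}\cE_i+K\theta^{-N}r_i^k\omega_ip_i.$$
For $C_*$ large we have $K\theta\le\theta^\beta$. Therefore
$$e_{i+1}\le\theta^\beta e_i+\theta^{-N-k-1}\omega_ip_i.$$

{\bf Step 2: summation.} At the other indices, $e_{i+1}\le\theta^{-N-k-1}e_i$ by \eqref{eq:trivial}. There are at most $3N+1$ of them, so
\begin{equation}\label{eq:sum}
e_i\le\Theta\Big(\theta^{\beta i}W+\sum_{j<i}\theta^{\beta(i-j)}\omega_jp_j\Big).
\end{equation}
By \eqref{eq:increment}, $p_{i+1}\le p_i+\Theta e_i$. Summing and using \eqref{eq:sum}, we obtain
$$p_i\le\Theta W+\Theta\Big(\sum_j\omega_j\Big)\max_{j<i}p_j\qquad(i\ge1).$$
If $C^*$ is large, the factor in front of the maximum is at most $1/2$. Hence $p_i\le\Theta W$ for all $i$, and \eqref{eq:sum} gives the claim.
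\end{proof}

The passage from the excess to regularity is a Campanato-type argument, as in \cite{Vit26}.

\begin{Lemma}\label{lem:campanato}
Suppose that the hypotheses of Proposition \ref{prop:decay} hold at every point $x_0$ of an open ball $B$, with the same $N$, $r_0$, $\omega_i$ and $W$. Let $S_i=\sum_{j\ge i}\sigma_j$. Then $w$ extends uniquely to a function in $C^k(B)$, with $\|w\|_{C^k(B)}\le\Theta W$. Moreover,
$$|D^kw(x)-D^kw(y)|\le\Theta WS_i\qquad\text{if }x,y\in B,\ |x-y|\le r_{i+1},\ i\ge1.$$
\end{Lemma}

\begin{proof}
We have $S_0\le C$ and $S_i\to0$. Denote by $\pi_i^x$ the minimizers at the center $x$. By \eqref{eq:increment} and Proposition \ref{prop:decay}, they converge to some $\pi^x\in\cP_k$, and
\begin{equation}\label{eq:limit}
|D^\nu(\pi^x-\pi_i^x)|\le\Theta WS_i\,r_i^{k-|\nu|}\qquad\text{in }B_{r_i}(x).
\end{equation}
In particular, the functions $a_\nu(x)=D^\nu\pi^x(x)$ are bounded by $\Theta W$.

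Let $|x-y|\le r_{i+1}$ with $i\ge1$. Then $B_{r_{i+1}}(y)\subset B_{r_i}(x)\subset B_{r_{i-1}}(y)$. So $h(x,r_i)\le\Theta h(y,r_{i+1})$ by \eqref{eq:trivial}, and
$$\sup_{B_{r_{i+1}}(y)}|(\pi_i^x-\pi_{i+1}^y)u|\le\Theta WS_i\,r_i^k\,h(y,r_{i+1}).$$
From \eqref{eq:norms} at $y$ and \eqref{eq:limit}, we deduce
$$|D^\nu\pi^x(y)-a_\nu(y)|\le\Theta WS_i\,r_i^{k-|\nu|}.$$
Choosing $i$ with $r_{i+2}<|x-y|\le r_{i+1}$, we see that the right-hand side is $o(|x-y|^{k-|\nu|})$ as $y\to x$. Thus every $a_\nu$ is continuous, and $\partial_ja_\nu=a_{\nu+e_j}$ for $|\nu|<k$. The case $|\nu|=k$ is the stated modulus of continuity.

Finally, $|v(x)-\pi_i^x(x)u(x)|\le\cE_ih_i\to0$, so $v=a_0u$ in $B$. The set $\{u\ne0\}$ is dense in $B$ by \eqref{eq:trivial}, which gives uniqueness.
\end{proof}

\subsection{Proof of Theorem \ref{thm:schauder}}
We use the above results with $N'=2C_0N$ in place of $N$. For $x_0\in B_1$ and $r_0\le1/4$, iterating Lemma \ref{lem:doub} $i)$ gives $h_1\ge\theta^{N'}h_0>0$. By Theorem \ref{thm:bounded}, we may take $W=r_0^{-k}N^{CN}\cN$.

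For $i)$, take $k=0$ and $\beta=\alpha$. The hypothesis on $A$ implies \eqref{eq:start}, because $\delta_*\ge\exp(-CN^{10})$.

For $ii)$, take $\beta=(1+\alpha)/2$. By Taylor's theorem, \eqref{eq:omega} holds with $\omega_i=Cr_i^\alpha$, and $[A]_{B_{r_0}(x_0)}\le Cr_0^\alpha$. Here $C$ depends on $L$. So \eqref{eq:start} and \eqref{eq:dini} hold for $r_0=\exp(-CN^{11})$, with $C$ large.

In both cases $S_i\le C\theta^{\alpha i}$. We apply Lemma \ref{lem:campanato} in $B_1$. For $|x-y|\le r_2$ we choose $i$ with $r_{i+2}<|x-y|\le r_{i+1}$, and for $|x-y|>r_2$ we use the $C^k$ bound. This gives $\|w\|_{C^{k,\alpha}(B_1)}\le\Theta Wr_0^{-\alpha}$, as required. \qed

\subsection{Proof of Theorem \ref{thm:local}}
Let $x^*\in\Omega$, and choose $M\in\mathbb N$ with $\limsup_{r\to0}r^{-M}h(x^*,r)>0$. Put $N=M+2$. There are arbitrarily small $r_0$ such that
$$h(x^*,\theta r_0/2)\ge(\theta/4)^{M+1}h(x^*,2r_0)>0,$$
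for otherwise $h(x^*,r)=O(r^{M+1})$. For such $r_0$ and every $x_0\in B:=B_{\theta r_0/2}(x^*)$, inclusion of balls gives
$$h_1\ge(\theta/4)^{M+1}h_0\ge\theta^{N+1/2}h_0>0.$$
Since $A\in\mathrm{VMO}$, the second condition in \eqref{eq:start} also holds if $r_0$ is small. Then $B\subset\Omega$ by \eqref{eq:trivial}, so $\Omega$ is open.

If $k\ge1$ and $D^{k-1}A$ has a Dini modulus $\omega$, we can take $\omega_i=C(\omega(r_i)+r_i)$. Then \eqref{eq:dini} holds for small $r_0$. A single $W$ works for all $x_0\in B$, because $h_0\ge h(x^*,\theta r_0/2)$. Lemma \ref{lem:campanato} now gives all the conclusions, with $\beta$ chosen as in the previous proof in the H\"older cases. \qed

\section{Counterexamples}\label{sec:examples}
We work in $\R^3$, with points $z=(x,y,t)$. For $n>3$ one adds variables on which nothing depends, and extends $A$ by an identity block.

\subsection{A cascade of Fourier modes}
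Fix $\delta\in(0,1/2]$ and $q=1+\delta/20$. Fix also a smooth $\chi:\R\to[0,1]$, equal to $1$ on $[-1/2,1/2]$ and supported in $[-3/4,3/4]$. Constants in this section may depend on $\delta$. Let $\xi_j=x$ for even $j$ and $\xi_j=y$ for odd $j$. Given $\eps\ge0$ and a smooth function $\phi$ on an open interval $I$, with $\mu=\phi'>0$, define
\begin{equation}\label{eq:cascade}
\mathfrak a=e^{\eps y+\phi(t)},\qquad U=\mathfrak a\sum_{j\in\mathbb Z}\chi\big(\log_q\mu(t)-j\big)\cos(q^j\xi_j).
\end{equation}

\begin{Lemma}\label{lem:cascade}
There is $\eta=\eta(\delta)>0$ with the following property. Suppose that $\eps\le\eta\mu$, and that $|\mu^{(i)}|\le\eta\mu^{i+1}$ for $i=1,2,3$. Then $L_AU=0$ in $\R^2\times I$ for a symmetric measurable $A$ with $|A-\mathbb I|\le\delta$, and the $t$-component of $A\nabla U$ is $U_t$. Moreover,
\begin{equation}\label{eq:nondeg}
|D^iU|\le C\mu^i\mathfrak a\quad(0\le i\le3),\qquad\mu^{-1}|DU|+\mu^{-2}|D^2U|\ge c\,\mathfrak a.
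\end{equation}
\end{Lemma}

\begin{proof}
Near a given $t$, at most two consecutive terms are present. So
$$U=e^{\eps y}\big(f(t)\cos\kappa x+g(t)\cos ly\big),\qquad f=e^\phi\chi_1,\quad g=e^\phi\chi_2,$$
where, at this $t$, we have $\kappa,l\in[\mu/q,q\mu]$ and $\max(\chi_1,\chi_2)=1$. The hypotheses give
$$f'=\mu e^\phi(\chi_1+O(\eta)),\qquad f''=\mu^2e^\phi(\chi_1+O(\eta)),\qquad|f'''|\le C\mu^3e^\phi,$$
and likewise for $g$. The upper bounds in \eqref{eq:nondeg} follow. For the lower bound, use $U_x,U_{xx}$ if $\chi_1=1$, and $U_y,U_{yy}$ if $\chi_2=1$.

For each $t$ we now construct a field $E=(E_1,E_2,U_t)$ with
\begin{equation}\label{eq:flux}
\partial_xE_1+\partial_yE_2=-U_{tt},\qquad|E-\nabla U|\le\delta|\nabla U|.
\end{equation}
Put $\zeta=\eps+il$, so that the second mode is $g\operatorname{Re}e^{\zeta y}$.

Suppose first that $\min(\chi_1,\chi_2)\ge1/4$. Take $E=(a_1U_x,\,a_2U_y+a_3U_t,\,U_t)$, where
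$$a_2=\frac{g''}{|\zeta|^2g},\qquad a_3=-\frac{2\eps a_2g}{g'},\qquad a_1=\frac{f''+a_2\eps^2f+a_3\eps f'}{\kappa^2f}.$$
Both modes solve $a_1\partial_x^2+a_2\partial_y^2+a_3\partial_y\partial_t+\partial_t^2=0$; for the second one, use $\zeta^2-2\eps\zeta+|\zeta|^2=0$. Also $|a_1-1|,|a_2-1|\le q^2-1+O(\eta)$ and $a_3=O(\eta)$. So \eqref{eq:flux} holds for small $\eta$.

Suppose next that $\min(\chi_1,\chi_2)<1/4$. Consider $U_t$ and the horizontal derivative in the direction of the larger mode. They give
$$|\nabla U|\ge\big(q^{-1}-\tfrac14-O(\eta)\big)\mu\mathfrak a\ge\tfrac12\mu\mathfrak a.$$
Moreover $\Delta U=b_1e^{\eps y}\cos\kappa x+\operatorname{Re}(b_2e^{\zeta y})$, where $b_1=f''+(\eps^2-\kappa^2)f$ and $b_2=g''+\zeta^2g$. Both have modulus at most $(q^2-1+O(\eta))\mu^2e^\phi$. Take
$$E=\nabla U-\big(b_1\kappa^{-1}e^{\eps y}\sin\kappa x,\ \operatorname{Re}(b_2\zeta^{-1}e^{\zeta y}),\ 0\big).$$
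Then $|E-\nabla U|\le2q(q^2-1+O(\eta))\mu\mathfrak a\le\delta\mu\mathfrak a/2$, and \eqref{eq:flux} holds again.

The field $E$ is measurable and its last component is smooth. Hence $\div E=0$ in distributions. Where $E=\nabla U$, set $A=\mathbb I$. Elsewhere, set
$$A=\mathbb I+\frac{|E-\nabla U|}{|\nabla U|}\,\mathcal R,$$
where $\mathcal R$ is the reflection exchanging the directions of $\nabla U$ and $E-\nabla U$, or the identity if they agree. Then $A$ is symmetric, $|A-\mathbb I|\le\delta$ and $A\nabla U=E$.
\end{proof}

\subsection{Verification of the doubling condition}
Fix $\gamma=q^{2j_0}\ge\max(2,6/\eta)$, with $j_0\in\mathbb N$. We shall use
$$\phi(t)=\gamma\log t\qquad\text{or}\qquad\phi(t)=\gamma\log t+M\log(t+1/M),\qquad t>0,\quad M\ge1.$$
In both cases $\mu\ge\gamma/t$ and $|\mu^{(i)}|\le i!\,\mu t^{-i}$. So the hypotheses on $\mu$ in Lemma \ref{lem:cascade} hold, uniformly in $M$. By \eqref{eq:nondeg}, $U$ and $A\nabla U$ tend to zero as $t\to0$. \emph{Thus $U$, extended by zero, is a solution across $\{t=0\}$, whatever the coefficients on the other side.}

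The functions $\mu$ and $\mathfrak a$ vary by bounded factors on each ball $B_{c/\mu(z)}(z)$. For $r\le c/\mu$, the second order Taylor polynomial of $U$ at $z$ has supremum at least $c(\mu r)^2\mathfrak a$ on $B_r(z)$, by \eqref{eq:nondeg}. The remainder is at most $C(\mu r)^3\mathfrak a$. Hence, with $\varrho(z)=c_1/\mu(z)$ and $c_1$ small,
\begin{equation}\label{eq:localdoub}
\sup_{B_{\varrho(z)}(z)}|U|\ge c\,\mathfrak a(z),\qquad\sup_{B_{2r}(z)}|U|\le C\sup_{B_r(z)}|U|\quad\text{for }r\le\varrho(z).
\end{equation}

\begin{Lemma}\label{lem:criterion}
Let $\Sigma$ be the union of $\{t=0\}$ and at most one parallel plane, and let $d$ be the distance to $\Sigma$. Let $\Gamma\ge2$, and let $\mathfrak b$ be nondecreasing with $\mathfrak b(2s)\le\Gamma\mathfrak b(s)$. Let $u$ be a solution in $B_3$ with $|u|\le\Gamma\mathfrak b(d)$. Suppose that each $z\in B_2\setminus\Sigma$ has a radius $\varrho(z)\le d(z)/4$ such that
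$$h(z,\varrho(z))\ge\mathfrak b(d(z))/\Gamma,\qquad h(z,2r)\le\Gamma h(z,r)\quad\text{for }r\le\varrho(z).$$
Then \eqref{eq:doub} holds whenever $2^N\ge C\Gamma^{32}$.
\end{Lemma}

\begin{proof}
Let $z\in B_{3/2}$ and $r\le1/4$. We claim that $h(z,2r)\le\Gamma^8h(z,r)$. We may assume that $z\in\Sigma$ or $r>\varrho(z)$.

If $d(z)\ge r/16$, let $z'=z$. Otherwise, move from $z$ by at most $r/2$ in the $t$-direction, to a point $z'$ with $d(z')\ge r/16$. In both cases $B_{\varrho(z')}(z')\subset B_r(z)$ and $d(z)+2r\le64d(z')$. Thus
$$h(z,2r)\le\Gamma\,\mathfrak b(64d(z'))\le\Gamma^7\mathfrak b(d(z'))\le\Gamma^8h(z,r).$$
Suprema over balls are not affected by additional variables. So in any dimension, local boundedness gives
$$\int_{B_{2r}(z)}u^2\le C\Gamma^{32}r^nh(z,r/2)^2\le C\Gamma^{32}\int_{B_r(z)}u^2.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:examples}}
{\bf Point $i)$.} Take $\eps=0$ and $\phi=\gamma\log t$ in \eqref{eq:cascade}. Let $u=U(x,y,|t|)$, and reflect the coefficients accordingly. Let $v=u$ for $t\ge0$ and $v=2u$ for $t<0$. Both functions are solutions, and they have the same zeros. By \eqref{eq:nondeg} and \eqref{eq:localdoub}, Lemma \ref{lem:criterion} applies with $\mathfrak b(s)=s^\gamma$ and $\Gamma=C$.

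\medskip
{\bf Point $ii)$.} Take $\delta=1/2$. We first construct a solution supported in a slab. Consider \eqref{eq:cascade} with $\eps=1$, $\phi=\gamma\log t$ and $I=(0,2)$. Since $\gamma=q^{2j_0}$, this function equals $e^yt^\gamma\cos\gamma x$ near $t=1$. Let $f$ be a smooth positive function on $[1,3]$, symmetric about $t=2$ and equal to $t^\gamma$ near $t=1$. Define $V$ as follows:
\begin{itemize}
\item $V=U$ for $0<t\le1$;
\item $V=e^yf(t)\cos\gamma x$ for $1\le t\le3$;
\item $V(x,y,t)=V(x,y,4-t)$ for $3\le t<4$, and $V=0$ for $t\notin(0,4)$.
\end{itemize}
For $1<t<3$ we use the coefficients
$$A=\operatorname{diag}\big(\gamma^{-2}(b+f''/f),\ b,\ 1\big),\qquad b=1+\max|f''/f|.$$
The vertical flux is $V_t$ throughout the slab, so $V$ is a solution in $\R^3$. The bounds \eqref{eq:nondeg} and \eqref{eq:localdoub} hold in the middle part too, with $\mu=\gamma$ and $\mathfrak a=e^y$.

Let $M$ be a large integer. Let $\Sigma=\{t=0\}\cup\{t=4/M\}$, and let $d$ be the distance to $\Sigma$. Put $u_1(z)=V(Mz)$. Let $U_M$ be given by \eqref{eq:cascade} with $\eps=0$ and $\phi=\gamma\log t+M\log(t+1/M)$. Put $u_2=U_M(x,y,d)$ outside the slab $\{0\le t\le4/M\}$, and $u_2=0$ inside it. Use the coefficients of $u_1$ inside the slab and those of $u_2$ outside. They are symmetric, with absolute ellipticity constants. Then
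$$u=M^{-M}u_1+u_2,\qquad v=u_1+u_2$$
are solutions with the same zeros.

Let $\mathfrak b(s)=s^\gamma(s+1/M)^M$. Outside the slab, the amplitude $\mathfrak a$ of $u$ is $\mathfrak b(d)$. Inside, it is $M^{-M}e^{My}\min(Md,1)^\gamma$. Since $d\le2/M$ there, this is within a factor $C^M$ of $\mathfrak b(d)$ in $B_3$. So Lemma \ref{lem:criterion} applies with $\Gamma=C^M$, and \eqref{eq:doub} holds for every $N\ge C_3M$, where $C_3=C_3(n)$.

The same bounds give $\|v\|_{L^2(B_2)}\le C^M$ and, with local boundedness, $\|u\|_{L^2(B_1)}\ge C^{-M}$. On the other hand, $w=M^M$ in the slab. Hence
$$\sup_{B_1\setminus Z(u)}|w|\ge M^MC^{-M}\cN.$$
It remains to choose $M=\lfloor N/C_3\rfloor$.

\medskip
{\bf Point $iii)$.} Mandache \cite{Man98} constructed a smooth function $U\not\equiv0$ on $\R^3$, periodic in $x,y$ and vanishing for $t\ge T$, which solves
$$U_{tt}+\div_{x,y}(B\nabla_{x,y}U)=0.$$
The matrix $B$ is symmetric, uniformly elliptic and H\"older continuous of every order less than $1$. Take $T$ minimal. By periodicity, the support of $U$ meets $\{t=T\}$. After a translation, $T=0$ and the origin belongs to the support.

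Let $A=\operatorname{diag}(B(x,y,-|t|),1)$ and $\tilde U(x,y,t)=U(x,y,-t)$. Then $u=U+\tilde U$ and $v=U+2\tilde U$ are solutions with the same zeros. Their ratio takes both values $1$ and $2$ in every neighborhood of the origin. \qed

\appendix
\section{Polynomial inequalities and polyharmonic approximation}\label{app}

Let $P\in\cP_M$ with $M\ge1$, let $x\in\overline{B_1}$, and let $0<\rho\le1$. The first two facts below are standard consequences of Chebyshev's inequality in one variable.
\begin{itemize}
\item[(P1)] Each of the following is at most $C^M\|P\|$: the sum of the moduli of the coefficients of $P$, the norm of any homogeneous part of $P$, $\sup_{B_1}|\nabla P|$, and the supremum of $|P|$ on the complex unit ball. If $P$ is homogeneous, then also $\|P\|\le C^M\|P\|_{L^2(\partial B_1)}$.
\item[(P2)] $\sup_{B_\rho(x)}|P|\ge(c\rho)^M\|P\|$.
\item[(P3)] If $P(x)=0$ and $L_{A_0}P=0$ for a constant matrix $A_0$ satisfying \eqref{eq:ell}, then $\sup_{B_\rho(x)}P$ and $\sup_{B_\rho(x)}(-P)$ are both at least $(c\rho)^M\|P\|$.
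\end{itemize}
For (P3), apply the Harnack inequality to $\sup_{B_\rho(x)}(\pm P)\mp P$, and use (P2) in $B_{\rho/2}(x)$.

We also use the analytic estimates for elliptic operators with constant coefficients \cite{Hor90}. If $L_{A_0}^pG=0$ in $B_{1/2}$, then
\begin{equation}\label{eq:analytic}
\sup_{B_{1/4}}|D^\nu G|\le C^{|\nu|+1}|\nu|!\,\sup_{B_{1/2}}|G|,\qquad C=C(n,p,\lambda,\Lambda).
\end{equation}

The second part of the last lemma is the correction scheme of \cite[Section 4.2]{Vit26}, carried out in $W^{1,p}$ so that no H\"older continuity of $A$ is needed.

\begin{Lemma}\label{lem:approx}
There is $\delta_0=\delta_0(n,\lambda,\Lambda)>0$ with the following property. Let $A$ satisfy \eqref{eq:ell} and $[A]_{B_1}\le\delta\le\delta_0$. Let $L_Af=0$ and $|f|\le1$ in $B_1$.
\begin{itemize}
\item[$i)$] Let $A_0=\fint_{B_1}A$. There is $H$ with $L_{A_0}H=0$ and $|f-H|\le C\delta^{1/(4n)}$ in $B_{1/2}$.
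\item[$ii)$] Let $k\ge1$, and let $A^*$ be a matrix with entries in $\cP_{k-1}$ such that $A_0=A^*(0)$ satisfies \eqref{eq:ell}. Suppose that
$$\eps:=\sup_{B_1}|A-A^*|+\sup_{B_1}|A^*-A_0|^k\le1.$$
There is $H$ with $|f-H|\le C\eps$ in $B_{1/2}$ and $L_{A_0}^{k^2+1}(\pi H)=0$ for all $\pi\in\cP_k$.
\end{itemize}
\end{Lemma}

\begin{proof}
Norms are taken on $B_{1/2}$. The interior $W^{1,p}$ estimate for coefficients with small mean oscillation \cite{ByuWan04,DonKim10} gives $\|\nabla f\|_{L^{4n}}\le C$. Let $\mathcal GF$ be the solution of $-L_{A_0}e=\div F$ in $B_{1/2}$ with zero boundary values. By the Calder\'on--Zygmund estimate, $\|\nabla\mathcal GF\|_{L^{2n}}\le C\|F\|_{L^{2n}}$. The function
$$H_0=f-\mathcal G\big((A-A_0)\nabla f\big)$$
is $L_{A_0}$-harmonic. In case $i)$ we have $\|A-A_0\|_{L^{4n}}\le C\delta^{1/(4n)}$, and Morrey's inequality shows that $H=H_0$ works.

In case $ii)$, let $T=A^*-A_0$ and $H_j=H_0+\mathcal G(T\nabla H_{j-1})$ for $j\ge1$. Then
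$$f-H_j=\mathcal G\big(T\nabla(f-H_{j-1})\big)+\mathcal G\big((A-A^*)\nabla f\big).$$
Since $|T|\le\eps^{1/k}$, induction gives $\|\nabla(f-H_j)\|_{L^{2n}}\le C(\eps^{(j+1)/k}+\eps)$. So $H=H_{k-1}$ satisfies $|f-H|\le C\eps$.

The commutator of $L_{A_0}$ with multiplication by a coordinate is a first order operator with constant coefficients. Hence $L_{A_0}^pG=0$ implies $L_{A_0}^{p+1}(x_lG)=0$, and therefore $L_{A_0}^{p+a}(\pi G)=0$ for $\pi\in\cP_a$. From $L_{A_0}H_j=-\div(T\nabla H_{j-1})$ we deduce by induction that $L_{A_0}^{jk+1}H_j=0$. Thus $L_{A_0}^{k^2-k+1}H=0$, and the last assertion follows.
\end{proof}

\end{document}
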